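\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{booktabs}
\usepackage[sort&compress, square, numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rSPA}{\mathbf{rSPA}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\numberwithin{equation}{section}

\title{An efficient, stable and incentive compatible auction under auto-bidding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
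Welfare guarantees under auto-bidding are statements about equilibria, and the equilibria of the standard auctions behave badly. The second price auction has a price of anarchy (PoA) of $2$, but its equilibria are not unique, are PPAD-hard to find, need not attract the bidding dynamics, and can be manipulated by an advertiser who misreports its budget or its return-on-spend target. The known remedy, a first price auction with uniform bids, forbids auto-bidders to bid optimally.

We give a prior-free auction that has none of these defects and still has a PoA of $2$. It multiplies each bid by the square of an independent uniform random number, ranks by the products, and charges each winner its critical bid. For any number of slots and any number of value-maximizing advertisers with budgets and targets, we prove that the equilibrium is unique even among correlated non-uniform bids, that it obtains half of the optimal liquid welfare, and that the usual pacing dynamics converge to it from every starting point. Reporting the true budget and target is a dominant strategy, and no coalition can make all its members better off. Raising the exponent slightly above $2$, by an amount that depends on the number of advertisers, keeps all of these properties and makes the equilibrium computable in polynomial time.
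\end{abstract}

\section{Introduction}
Many advertisers now reach ad auctions through an auto-bidder. The advertiser states a budget and a target return on spend (ROS), and the auto-bidder picks a bid for every query so as to collect as much value as these constraints allow. Each query is sold in its own auction, which sees only the bids. The platform has to decide which auction to run.

The usual yardstick is the price of anarchy (PoA), the worst ratio of the optimal welfare to the welfare at equilibrium. The second price auction (SPA) has a PoA of $2$ \cite{ABM19}, and so does the first price auction (FPA) \cite{LMP22}. Randomization helps when there are two bidders: \citet{Mehta22} obtains about $1.9$ with a truthful auction, and \citet{LMP22} obtain $1.8$ with a non-truthful one. The same papers show that $2$ is a barrier as the number of bidders grows.

A PoA bound describes the market only if the market reaches an equilibrium and the reported constraints are the true ones. Both premises can fail for SPA. Its equilibria are not unique \cite{CKSS22} and are PPAD-hard to compute \cite{CKK21,CL25,LT24}. Its bidding dynamics can cycle \cite{PPSSZ24} or be chaotic \cite{AGPS26}. An advertiser can gain by understating its budget or target, and the same happens in FPA \cite{AMP23}. These problems disappear in FPA if every auto-bidder must bid a fixed multiple of its values \cite{Borgs07,CKPSSSW22,AMP23}. Such \emph{uniform} bids are not best responses in FPA, however, so the outcome is not an equilibrium among auto-bidders that are free to optimize. We ask whether a single auction can be efficient, stable and incentive compatible when auto-bidders bid as they please.

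\subsection{Our results}
We show that it can. The \emph{randomized second price auction} $\rSPA(\alpha)$ draws an independent uniform $\xi_i\in(0,1]$ for each bidder, ranks the bidders by $\xi_i^{\alpha}b_i$, and charges each winner the smallest bid with which it would have won.

\begin{theorem}\label{thm:main}
Let $\alpha\in[2,3]$. In every instance with $n$ advertisers, arbitrary budgets and ROS targets, and any number of slots per query, $\rSPA(\alpha)$ has the following properties.
\begin{enumerate}
\item There is exactly one equilibrium outcome, even if bids may be non-uniform, random and correlated (Theorem~\ref{thm:unique}).
\item Multiplicative pacing, best-response dynamics and continuous-time pacing converge to it from every starting point (Theorem~\ref{thm:dynamics}). It can be computed to accuracy $\eps$ in time polynomial in the input size, $1/(\alpha-2)$ and $\log(1/\eps)$ (Corollary~\ref{cor:compute}).
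\item Reporting the true budget and target is a dominant strategy, and no coalition can make all its members better off by misreporting (Theorem~\ref{thm:aic}).
\item The PoA is at most $\alpha-\frac{1}{1000n^2}$ (Theorem~\ref{thm:poa}).
\end{enumerate}
\end{theorem}

The auction $\rSPA(2)$ needs no information about the instance and has a PoA of $2$. With $\alpha=2+\frac{1}{1000n^2}$ the PoA is still at most $2$, and the running time is polynomial. So stability and truthful reporting cost nothing relative to the worst-case guarantee of SPA. To our knowledge, no auction with optimally bidding auto-bidders was known to combine a constant PoA with any of the first three properties. Table~\ref{table:results} compares the auctions.

Stability and efficiency pull the exponent in opposite directions, and they meet exactly at $2$. For $1<\alpha<2$ some instances have several equilibria, and for $\alpha>2$ the PoA exceeds $2$ once $n$ is large (Claim~\ref{claim:exponent}). As a by-product, with two bidders per query the truthful auction $\rSPA(2)$ has a PoA of at most $25/16<1.8$ (Claim~\ref{claim:two}).

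The results have some limits. Constraints are imposed in expectation, as is standard for randomized auctions, and the dynamics respond to expected value and spend. For $\alpha=2$ exactly we prove convergence but no rate. The welfare guarantee is a worst-case one, and the random discounts lose welfare on instances where SPA happens to be efficient.

\begin{table}[t]
\caption{Earlier auctions and $\rSPA(\alpha)$ with $\alpha=2+\frac1{1000n^2}$. The earlier PoA entries are for ROS constraints, and some other earlier entries are for budgets only. A dash means that we quote no result.}
\label{table:results}
\centering\small
\begin{tabular}{lllllll}
\toprule
 & Optimal bids & PoA & Unique & Computation & Dynamics & Truthful reports\\
\midrule
SPA & yes & $2$ \cite{ABM19} & no \cite{CKSS22} & PPAD-hard \cite{CKK21} & chaotic \cite{AGPS26} & no \cite{AMP23}\\
FPA & yes & $2$ \cite{LMP22} & -- & -- & -- & no \cite{AMP23}\\
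Uniform FPA & no & $1$ \cite{DMMZ21} & yes \cite{CKPSSSW22} & polynomial \cite{CKPSSSW22} & converge \cite{Borgs07} & yes \cite{AMP23}\\
$\rSPA$ & yes & $\le 2$ & yes & polynomial & converge & yes\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
Three threads of work lead to our question; see \cite{Survey24} for a survey. The first concerns welfare. \citet{ABM19} formulated the model, showed that uniform bids are optimal in truthful auctions, and introduced the method of bounding the optimum by value plus spend, which we also use. The barrier of $2$ is proved in \cite[Theorem~5]{Mehta22} for anonymous truthful auctions, and in \cite[Theorem~4.1]{LMP22} for anonymous auctions with monotone allocations and monotone unbounded prices. Both hold as $n\to\infty$ and allow equilibria that are approximate to arbitrary precision. With budgets as well as targets, \citet{LMZ23} obtain a PoA of $2$ from a quasi-proportional first price auction. Their analysis concerns welfare only.

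The second thread concerns computation and dynamics. The closest idea to ours is due to \citet{Borgs07}, who multiply bids by small random perturbations. They prove that budget pacing then converges under first price payments and conjecture the same for second price payments. \citet{CKK21} show that fast convergence in the second case is unlikely. Our perturbation is large, and its exact distribution matters. Later work obtains convergence in SPA under conditions on the market \cite{BG19} (see also \cite{AK26b}), obtains welfare bounds without convergence \cite{LPSZ24}, or extends first price pacing to other mechanisms \cite{AK26a}. We borrow two classical ingredients. One is that a dominant diagonal yields uniqueness and stability \cite{AH71}. The other is the cost curve of the proportional mechanism \cite{Kelly97}, which is the curve that a bidder faces in $\rSPA(2)$ once the other scores are fixed.

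The third thread concerns the advertisers' reports. \citet{AMP23} define auto-bidding incentive compatibility (AIC) and show that SPA and FPA violate it; weaker notions are studied in \cite{LZ25}. The paper \cite{AMP23} also states that no truthful, scale-invariant and symmetric auction is AIC. Our auction has all three properties, so Theorem~\ref{thm:aic} contradicts that statement, which can hold only under a further hypothesis. Because of this conflict, Remark~\ref{rem:check} verifies the case of two budgeted advertisers by a separate short computation. The results of \cite{AMP23} on SPA and FPA are not affected.

\section{Preliminaries}\label{sec:prelim}
\noindent\textbf{Auction basics.}
There are $n$ advertisers and a finite set of queries. Query $j$ has $\ell_j\ge1$ identical slots, of which each advertiser can take at most one. The model of \cite{LMP22} has $\ell_j=1$. Advertiser $i$ has value $v_{ij}\ge0$ for a slot of query $j$, and it enters only the queries with $v_{ij}>0$. From the bids $b_{ij}\ge 0$ in query $j$, the auction determines the probability $x_{ij}$ that $i$ wins a slot and its expected payment $p_{ij}$. We call $u_{ij}=b_{ij}x_{ij}-p_{ij}$ the \emph{surplus}. The auction is \emph{truthful} if, for every $w>0$ and all opposing bids, the bid $w$ maximizes $wx_{ij}-p_{ij}$. The surplus is then the integral of $x_{ij}$ over own bids from $0$ to $b_{ij}$ \cite{Myerson81}.

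\medskip\noindent\textbf{Auto-bidding basics.}
Advertiser $i$ has a budget $B_i\in(0,\infty]$ and a target $T_i\in(0,\infty]$, at least one of them finite. Its value and spend are $V_i=\sum_jv_{ij}x_{ij}$ and $P_i=\sum_jp_{ij}$. Its auto-bidder solves
\begin{equation}\label{eq:program}
\text{maximize } V_i\qquad\text{subject to } P_i\le\min\{B_i,\,T_iV_i\},
\end{equation}
with the convention $\infty\cdot0=0$.

\begin{definition}[Liquid welfare \cite{DP14}]
The liquid welfare of an allocation is $\LW=\sum_i\min\{B_i,T_iV_i\}$. Its maximum over all $x_{ij}\in[0,1]$ with $\sum_ix_{ij}\le\ell_j$ is denoted by $\OPT$.
\end{definition}

\begin{definition}[Equilibrium and PoA]
A distribution over bid profiles is an equilibrium if the expected value and expected spend of each advertiser satisfy its constraint in \eqref{eq:program}, and no advertiser can obtain more expected value, while satisfying that constraint, by switching to a fixed vector of bids. The PoA is the supremum of $\OPT/\LW$ over instances and equilibria.
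\end{definition}

This is a coarse correlated notion. It includes mixed equilibria and the pure equilibria of \cite{LMP22}.

\begin{definition}[AIC \cite{AMP23}]
Each advertiser reports a budget and a target to its auto-bidder, which knows the values $v_{ij}$. The auto-bidders play an equilibrium for the reported constraints. The payoff of advertiser $i$ is $V_i$ if its true constraint holds and $-\infty$ otherwise. The auction is AIC if, whatever the others report, no report gives a higher payoff than the true one.
\end{definition}

\begin{remark}
Call query $j$ \emph{contested} if more than $\ell_j$ advertisers enter it. In our auction, any positive bid wins an uncontested query for free. An advertiser with no contested query therefore receives everything it values and affects nobody else. We delete such advertisers, which cannot decrease $\OPT/\LW$, and assume that every advertiser enters a contested query.
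\end{remark}

\section{Randomized SPA}\label{sec:rspa}
In this section, we define the auction and reduce its equilibria to a system of $n$ equations. We omit the index $j$ when the query is fixed.

\begin{definition}[$\rSPA(\alpha)$]
Let $\alpha>1$. Draw $\xi_1,\dots,\xi_n$ independently and uniformly from $(0,1]$, and give bidder $i$ the score $\xi_i^\alpha b_i$.
\begin{itemize}
\item The $\ell$ highest positive scores win. If fewer than $\ell$ scores are positive, all of these win.
\item Winner $i$ pays the highest losing score divided by $\xi_i^\alpha$, or zero if there is no loser.
\end{itemize}
\end{definition}

For fixed $\xi$, each winner pays its critical bid, so the auction is truthful and never charges more than the bid. It is convenient to take roots. Put $s_k=b_k^{1/\alpha}$ and $Y_k=\xi_ks_k$, so that $Y_k$ is uniform on $[0,s_k]$. The \emph{threshold} $q_i$ is the $\ell$-th highest of the $Y_k$ with $k\neq i$, or zero if there are fewer than $\ell$ of them. Bidder $i$ wins when $Y_i>q_i$, and then pays $(q_i/\xi_i)^\alpha$. Let $b_i>0$, condition on $q_i$, and put $t=\min\{q_i/s_i,1\}$. Integrating over $\xi_i$ gives the conditional allocation, payment and surplus
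\begin{equation}\label{eq:cond}
\hat x=1-t,\qquad \hat p=b_i\,\frac{t-t^\alpha}{\alpha-1},\qquad \hat u=b_i\hat x-\hat p .
\end{equation}
For $\alpha=2$ we get $\hat p=q_i(s_i-q_i)^+$ and $\hat u=((s_i-q_i)^+)^2$.

Uniform bids have the form $b_{ij}=\theta_iv_{ij}$ with a \emph{multiplier} $\theta_i>0$. Write $y_i=\ln\theta_i$. At uniform bids every $V_i$ and $P_i$ is positive and continuous in $y$, and we define the \emph{overspend}
\[
F_i(y)=\ln P_i(y)-\ln\min\{B_i,\,T_iV_i(y)\}.
\]
The next two lemmas are proved in Appendix~\ref{app:rspa}. The second sharpens the optimality of uniform bidding from \cite{ABM19}.

\begin{lemma}\label{lem:scale}
Fix the opposing bids in a query, and view $x_i,p_i,u_i$ as functions of the own bid $b>0$. For all $c\in(0,1]$ and $z\ge 0$,
\[
\Pr[q_i\le cz]\ge c^{n-1}\Pr[q_i\le z],\qquad p_i(cb)\ge c^np_i(b),\qquad u_i(b)\ge b\,x_i(b)/n .
\]
\end{lemma}

\begin{lemma}\label{lem:uniform}
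If $F(y)=0$, then the uniform bids $\theta_iv_{ij}$ form an equilibrium. Conversely, for every equilibrium there is a $y$ with $F(y)=0$ such that, almost surely, $b_{ij}=\theta_iv_{ij}$ on contested queries and $b_{ij}>0$ on all other queries that $i$ enters.
\end{lemma}

\begin{remark}[Position auctions]
A query with slot qualities $w_1\ge\dots\ge w_L>w_{L+1}=0$ is a sum of layers, where layer $\ell$ has $\ell$ identical slots and values $(w_\ell-w_{\ell+1})v_{ij}$. Ranking by score and adding up the layer payments gives a position auction. A bidder must now bid proportionally on the layers, but our proofs use only uniform deviations. Splitting into layers cannot lower $\OPT$. Theorem~\ref{thm:main} therefore holds for position auctions too.
\end{remark}

\section{Uniqueness, convergence and incentives}\label{sec:stable}
In this section, we prove the first three parts of Theorem~\ref{thm:main}. Let $\alpha\in[2,3]$, let $\|\cdot\|$ be the maximum norm, and put
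\[
\nu=\frac{\alpha-2}{18},\qquad \mu=\frac{\nu}{n}.
\]

\begin{theorem}\label{thm:unique}
The function $F$ has exactly one zero $y^*$. Hence $\rSPA(\alpha)$ has an equilibrium, and all equilibria have the same allocation and payments.
\end{theorem}

The \emph{pacing rule} with step $\eta_i$ is the update
\begin{equation}\label{eq:pacing}
\theta_i\leftarrow\theta_i\left(\frac{\min\{B_i,T_iV_i\}}{P_i}\right)^{\eta_i},\qquad\text{that is,}\qquad y_i\leftarrow y_i-\eta_iF_i(y).
\end{equation}
It uses only the advertiser's own value and spend.

\begin{theorem}\label{thm:dynamics}
Start from any multipliers, and let $\eta\in(0,1/n]$.
\begin{enumerate}
\item[(a)] Suppose that in each round an arbitrary set of advertisers update. Each update moves $y_i$ toward its best response by at least $\eta|F_i(y)|$, without passing it. Exact best responses qualify, and so does \eqref{eq:pacing} with $\eta_i\in[\eta,1/n]$. If everyone updates infinitely often, then $y\to y^*$. Any stretch of rounds in which everyone updates multiplies $\|y-y^*\|$ by at most $1-\eta\mu$.
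\item[(b)] Suppose that $\dot\theta_i=f_i(\theta)$, where $f_i$ is continuous and has the same sign as $\min\{B_i,T_iV_i\}-P_i$. Then $y\to y^*$. This includes the system $\dot\theta_i=V_i-P_i$ studied in \cite{PPSSZ24}, where $T_i=1$ and $B_i=\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:compute}
For rational $\alpha\in(2,3]$ and rational data, a point $y$ with $\|y-y^*\|\le\eps$ can be computed in time polynomial in the input size, $1/(\alpha-2)$ and $\log(1/\eps)$.
\end{corollary}

\begin{theorem}\label{thm:aic}
$\rSPA(\alpha)$ is AIC. Moreover, whatever the other advertisers report, no coalition has a joint misreport that gives each member a strictly higher payoff than it gets when all members report truthfully.
\end{theorem}

\noindent\textbf{High-level proof overview.}
All four statements follow from one property. If advertiser $i$ raises its multiplier by some factor and nobody else moves by a larger factor, up or down, then its cost per unit of value rises (Lemma~\ref{lem:dominance}). This is false in SPA, where the price falls when the rivals retreat. In $\rSPA$, a retreat of the rivals also lets $i$ win under heavier discounts, and those wins are expensive.

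The difficulty is the ROS constraint. Cost per unit of value is a ratio of sums, and the rivals can move so as to shift the advertiser's purchases from expensive queries to cheap ones. We show that this shift is controlled by a pointwise inequality for the curve \eqref{eq:cond}, which is an equality when $\alpha=2$.

We state that inequality and the existence of a zero first. Both lemmas, and Corollary~\ref{cor:compute}, are proved in Appendix~\ref{app:stable}.

\begin{lemma}\label{lem:curve}
In \eqref{eq:cond}, let $t\in[0,1)$ and put $\hat h=b_it/\alpha$. Then $\hat u>0$ and $2\hat h\ge\hat p\,(1+\nu+\hat p/\hat u)$.
\end{lemma}

\begin{lemma}\label{lem:exist}
The function $F$ has a zero $y^*$, and $\|y^*\|$ is bounded by a polynomial in the input size.
\end{lemma}

\begin{lemma}\label{lem:dominance}
Suppose that $y_i'-y_i=\|y'-y\|=\Delta>0$. Then $V_i(y')\ge V_i(y)$, and $F_i(y')-F_i(y)$ is strictly positive and at least $\mu\Delta$.
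\end{lemma}
\begin{proof}
Move from $y$ to $y'$ along the segment, in time $\Delta$. Then $y_i$ has speed $1$ and every other coordinate has speed in $[-1,1]$. Fix a query of $i$ and the draws of the other bidders. Since $q_i^\alpha$ is an order statistic of their scores, either it is zero throughout or its logarithm is $1$-Lipschitz in time. Let $\zeta\in[-1,1]$ be the derivative of this logarithm, with $\zeta=0$ in the first case. While $t<1$ we have $\dot t=(\zeta-1)t/\alpha$, and differentiating \eqref{eq:cond} gives
\[
\frac{\dd\hat x}{\dd\tau}=(1-\zeta)\frac{\hat h}{b_{ij}},\qquad
\frac{\dd\hat p}{\dd\tau}=\zeta\hat p+(1-\zeta)\hat h ,
\]
where $\tau$ denotes time. When $q_i>s_i$ both derivatives vanish, and $q_i=s_i$ has probability zero. The functions $\hat x$ and $\hat p$ are Lipschitz in time, uniformly in the draws. So at almost every time we may differentiate under the expectation.

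Write $\langle g\rangle=\sum_j\E[g\,\one\{t<1\}]$, the sum being over the queries of $i$. Then $P_i=\langle\hat p\rangle$. Put $U=\langle\hat u\rangle$ and $\sigma=P_i/U$. We have $\theta_iV_i=P_i+U=(1+\sigma)U$, so Lemma~\ref{lem:scale} gives $1+\sigma\le n$. The derivatives of value and spend are
\[
\frac{\dot V_i}{V_i}=\frac{\langle(1-\zeta)\hat h\rangle}{(1+\sigma)U}\ge0,\qquad
\dot P_i=\langle\zeta\hat p+(1-\zeta)\hat h\rangle .
\]
In particular $V_i$ does not decrease. Combining the two,
\begin{equation}\label{eq:deriv}
(1+\sigma)P_i\,\frac{\dd}{\dd\tau}\ln\frac{P_i}{V_i}
=\big\langle(1+\sigma)\zeta\hat p+(1-\zeta)\hat h\big\rangle
\ge\big\langle\min\{(1+\sigma)\hat p,\ 2\hat h-(1+\sigma)\hat p\}\big\rangle ,
\end{equation}
because the integrand is linear in $\zeta$. Let $D=\hat p-\sigma\hat u$, and note that $\langle D\rangle=0$. The two terms in the minimum satisfy
\[
(1+\sigma)\hat p=\sigma D+\hat p+\sigma^2\hat u,\qquad
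2\hat h-(1+\sigma)\hat p\ \ge\ \nu\hat p+\frac{\hat pD}{\hat u}=\sigma D+\nu\hat p+\frac{D^2}{\hat u},
\]
where the inequality is Lemma~\ref{lem:curve}. The common term $\sigma D$ integrates to zero. Hence the right side of \eqref{eq:deriv} is at least
\[
\nu P_i+\big\langle\min\{\sigma^2\hat u,\ D^2/\hat u\}\big\rangle .
\]
This is at least $\nu P_i$. It is also strictly positive when $\alpha=2$. Indeed, in that case $\hat p/\hat u=t/(1-t)$, and in a contested query $t$ lies in $(0,1)$ with positive probability and has no atom there. So $D\neq0$ with positive probability.

Thus $\ln(P_i/V_i)$ increases strictly, and by at least $\nu\Delta/n$. The same holds for $\ln P_i$, since $V_i$ does not decrease. The lemma follows because $F_i=\max\{\ln P_i-\ln B_i,\ \ln(P_i/V_i)-\ln T_i\}$.
\end{proof}

Exchanging $y$ and $y'$ gives the corresponding statement for a decrease of $y_i$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
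A zero exists by Lemma~\ref{lem:exist}. If there were two, Lemma~\ref{lem:dominance} applied to a coordinate in which they differ most would give a contradiction. The rest is Lemma~\ref{lem:uniform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
For $\Delta>0$, let $\omega(\Delta)$ be the minimum of $\pm F_i(z)$ over all $i$, both signs, and all $z$ with $\|z-y^*\|\le\Delta$ and $z_i-y_i^*=\pm\Delta$. By compactness and Lemma~\ref{lem:dominance}, $\omega$ is continuous and positive, and $\omega(\Delta)\ge\mu\Delta$.

(a) As a function of $y_i$ alone, $F_i$ is strictly increasing by Lemma~\ref{lem:dominance}, and it is $n$-Lipschitz by Lemma~\ref{lem:scale}. By the proof of Lemma~\ref{lem:uniform}, its zero $\beta_i$ is the best response. Therefore $|y_i-\beta_i|\ge|F_i(y)|/n$, which shows that the two rules named in the theorem qualify.

Suppose that $\|y-y^*\|\le\Delta$ and that $i$ updates to $y_i^+$. Let $z$ be $y$ with its $i$-th coordinate replaced by $y_i^*+\Delta$, so that $F_i(z)\ge\omega(\Delta)$. If $y_i\le\beta_i$, then $y_i^+\le\beta_i\le z_i-\omega(\Delta)/n$. If $y_i>\beta_i$, then
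\[
y_i^+\le y_i-\eta F_i(y)\le z_i-\eta F_i(z),
\]
because $y_i-\eta F_i(y)$ is non-decreasing in $y_i$. In both cases $y_i^+\le y_i^*+\Delta-\eta\omega(\Delta)$. The lower bound is symmetric. So $y$ never leaves the ball of radius $\Delta$ around $y^*$, and once everyone has updated it lies in the ball of radius $\Delta-\eta\omega(\Delta)\le(1-\eta\mu)\Delta$. The radii tend to zero because $\omega$ is continuous and positive.

(b) The speed $\dot y_i=f_i/\theta_i$ is continuous in $y$ and has the sign of $-F_i$. Define $\omega$ as above with $-f_i/\theta_i$ in place of $F_i$. It is again continuous and positive. While $\|y-y^*\|>0$, the right derivative of this distance is at most $-\omega(\|y-y^*\|)$. So the solution stays bounded and the distance tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aic}]
Define $F$ by the true constraints of the coalition and the reported constraints of everyone else. Let $y^*$ be its zero and let $y'$ be the equilibrium after the misreport. If $y'=y^*$, nobody gains. Otherwise choose $i$ with $|y_i'-y_i^*|=\|y'-y^*\|$. By Lemma~\ref{lem:dominance}, $F_i(y')\ne0$. Every outsider $k$ has $F_k(y')=0$, so $i$ is in the coalition. If $y_i'>y_i^*$, then $F_i(y')>0$ and $i$ violates its true constraint. If $y_i'<y_i^*$, then $V_i(y')\le V_i(y^*)$. In neither case does $i$ gain. A coalition of one gives AIC.
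\end{proof}

\begin{remark}[A direct check]\label{rem:check}
Take $\alpha=2$, single slots, and two advertisers that have only budgets. By \eqref{eq:cond}, a bid $b$ against a bid $b'$ pays $\sqrt{bb'}\,g(b/b')$ in expectation, where $g(z)=z/6$ for $z\le1$ and $g(z)=\frac12-\frac1{3\sqrt z}$ for $z\ge1$. The function $g$ is strictly increasing. So $P_1/\sqrt{\theta_1\theta_2}$ increases with $\theta_1/\theta_2$, and $P_2/\sqrt{\theta_1\theta_2}$ decreases. Both reported budgets are spent at equilibrium, so $\theta_1/\theta_2$, and with it $V_1$, increases with the reported $B_1/B_2$. Understating the budget therefore loses value, and overstating it overspends. The argument is unchanged for a continuum of queries, as in \cite{AMP23}.
\end{remark}

\section{Price of anarchy}\label{sec:poa}
In this section, we show that the unique equilibrium is efficient.

\begin{theorem}\label{thm:poa}
For $\alpha\in[2,3]$, the equilibrium of $\rSPA(\alpha)$ satisfies $\OPT\le\big(\alpha-\frac1{1000n^2}\big)\LW$. Its revenue equals its liquid welfare.
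\end{theorem}

\noindent\textbf{High-level proof overview.}
An advertiser whose budget binds already makes its largest possible contribution to the liquid welfare. For an advertiser whose ROS constraint binds, the contribution is a fixed multiple of its total surplus. This lets us charge its value for a query partly to its surplus there. The part left over is at most
\[
L_i=\big(\sqrt{b_i}-\sqrt{u_i}\big)^2,
\]
whatever the multiplier is. It remains to show that the expected revenue $\Rev$ of the query covers this remainder. For $\alpha=2$ there is essentially no room to spare, and the revenue can be smaller than the bidder's expected threshold score, capped at its bid. The deficit is paid for by the variance of the threshold, which increases $u_i$.

\begin{lemma}\label{lem:rev2}
Let $\alpha=2$ and $\delta=\frac1{416n^2}$. In a query with $\ell$ slots and positive bids, every bidder $i$ satisfies $\Rev\ge(1+\delta)\,\ell\,L_i$.
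\end{lemma}
\begin{proof}
If there are at most $\ell$ bidders, then $L_i=0$. Otherwise scale the bids so that $s_i=1$. Write $q=q_i$ and $Z=\min\{q,1\}$, so that $u_i=\E(1-Z)^2\in(0,1)$. Put $\lambda=1-\sqrt{u_i}$, so that $L_i=\lambda^2$, and let $\psi(z)=(z-\lambda)^2/(1-\lambda)$. Taking expectations in the identity $Z^2+\frac{\lambda}{1-\lambda}(1-Z)^2=\lambda+\psi(Z)$ gives
\begin{equation}\label{eq:Zsq}
\E Z^2=\lambda^2+\E\psi(Z).
\end{equation}

\noindent\textbf{Splitting the revenue.}
Given the other draws, the expected payment of bidder $k$ is $q_k(s_k-q_k)^+$, which is $s_kq_k$ times its probability of winning. So $\Rev$ is the expectation of the sum of $s_kq_k$ over the winners. Let $S$ consist of the $\ell$ bidders other than $i$ with the highest $Y_k$. For $k\in S$, put $R_k=s_kq_k$ if $k$ wins and $R_k=Y_k$ otherwise. A member $k$ of $S$ loses exactly when $i$ takes its slot, and then $s_iq_i=Y_k$. Hence $\Rev=\E\sum_{k\in S}R_k$.

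Fix $k\ne i$. Condition on the draws of all bidders other than $i$ and $k$, and on the event $k\in S$. We claim that, under this conditioning,
\begin{equation}\label{eq:claim}
\E R_k\ \ge\ \E\Big[Z^2-\tfrac{12}{13}\psi(Z)+\tfrac1{13}(q-1)^+\Big].
\end{equation}
Among the bidders other than $i$ and $k$, let $r$ be the $\ell$-th highest $Y$-value (zero if there is none) and let $m$ be the $(\ell-1)$-th highest ($\infty$ if $\ell=1$). Write $s=s_k$ and $Y=Y_k$. The event $k\in S$ is $Y>r$. So $Y$ is uniform on $[r,s]$, independently of $Y_i$, and
\[
q=\min\{Y,m\},\qquad q_k=\max\{r,\min\{Y_i,m\}\}.
\]

\noindent\textbf{Case 1: $r\ge1$.}
Here $k$ always wins, $Z=1$, and $R_k=sr\ge s\ge q=Z^2+(q-1)^+$. So \eqref{eq:claim} holds.

\medskip
In the remaining cases $r<1$. Put $c=\min\{m,1\}$, so that $Z=\min\{Y,c\}$. For $z\in[r,s]$ we have $\int_z^ss(2y-s)\,\dd y=sz(s-z)$. So, without changing $\E R_k$, we may replace the amount $sq_k$ that is counted when $k$ wins by $s(2Y-s)$. If $Y=y>c$, then $k$ wins. If $Y=y<c$, then $k$ wins with probability $y$, and the expected amount is
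\[
y\,s(2y-s)+(1-y)y=y^2+y\big[(1-y)^2-(s-y)^2\big].
\]
Integrating over $y$ gives
\begin{equation}\label{eq:Gamma}
\Gamma:=(s-r)\,\E[R_k-Z^2]=c\big((s-c)^+\big)^2+\int_r^{\min\{c,s\}}y\big[(1-y)^2-(s-y)^2\big]\dd y .
\end{equation}

\noindent\textbf{Case 2: $r<1$ and $s\le1$.}
Here $\Gamma\ge0$ and $q\le1$, so \eqref{eq:claim} holds.

\medskip\noindent\textbf{Case 3: $r<1<s$.}
Put $a=s-1$, $e=1-c$ and $h=c-r$, and let
\[
J=\int_r^cy\,\dd y\le\frac c2,\qquad K=\int_r^cy(c-y)\,\dd y=\frac{h^2(c+2r)}6 .
\]
Since $(s-y)^2-(1-y)^2=a^2+2ae+2a(c-y)$, equation \eqref{eq:Gamma} becomes
\[
\Gamma=(a^2+2ae)(c-J)+ce^2-2aK\ \ge\ \tfrac12ca^2-2aK .
\]
We can have $q>1$ only if $c=1$, so $(s-r)\E(q-1)^+\le ca^2/2$. Minimizing over $a$,
\[
\Gamma-\tfrac1{13}(s-r)\E(q-1)^+\ \ge\ \tfrac6{13}ca^2-2aK\ \ge\ -\frac{13K^2}{6c}=-\frac{13}{216}\cdot\frac{h^4(c+2r)^2}{c}.
\]
Now $h/c\le1-r$, $c+2r\le1+2r$ and $(1-r)(1+2r)\le9/8$. So the last expression is at least
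\[
-\frac{13}{216}\cdot\frac{81}{64}\cdot\frac{h^3}{1-r}=-\frac{39}{512}\cdot\frac{h^3}{1-r}\ \ge\ -\frac{h^3}{13(1-r)} .
\]
On the other hand, for $y\in[r,1]$ we have $\psi(y)\ge(y-\lambda')^2/(1-r)$ with $\lambda'=\max\{\lambda,r\}$. This is clear if $\lambda\ge r$. If $\lambda<r$, it follows from $\frac{y-\lambda}{1-\lambda}\ge\frac{y-r}{1-r}$ and $y-\lambda\ge y-r$. Therefore
\[
\tfrac{12}{13}(s-r)\,\E\psi(Z)\ \ge\ \tfrac{12}{13}\int_r^c\frac{(y-\lambda')^2}{1-r}\,\dd y\ \ge\ \frac{h^3}{13(1-r)} .
\]
Adding the two bounds proves \eqref{eq:claim}.

\medskip\noindent\textbf{Conclusion.}
Remove the conditioning and sum \eqref{eq:claim} over $k$. Since $|S|=\ell$, equation \eqref{eq:Zsq} gives
\[
\Rev/\ell\ \ge\ \lambda^2+\tfrac1{13}\E\big[\psi(Z)+(q-1)^+\big].
\]
The quantity in brackets is at least $(q-\lambda)^2$ if $q\le1$, and it equals $q-\lambda$ if $q>1$. So it is at least $\lambda^2/(16n^2)$ whenever $|q-\lambda|\ge\lambda/(4n)$. By Lemma~\ref{lem:scale}, this event fails with probability at most $1-(1-\frac1{2n})^{n-1}\le\frac12$. Hence $\Rev/\ell\ge\lambda^2+\lambda^2/(13\cdot32\,n^2)$.
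\end{proof}

The extension to larger exponents is proved in Appendix~\ref{app:poa}.

\begin{lemma}\label{lem:rev}
Let $\alpha\in[2,3]$. In a query with $\ell$ slots and positive bids, every set $I$ of at most $\ell$ bidders satisfies $\sum_{i\in I}L_i\le\big(\alpha-1-\frac1{1000n^2}\big)\Rev$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poa}]
At equilibrium $P_i=\min\{B_i,T_iV_i\}$ for all $i$, so $\sum_j\Rev_j=\LW$. Let $x^*$ be an optimal allocation. We may assume that $x_{ij}^*=0$ when $v_{ij}=0$, and we put $L_{ij}=0$ for such pairs. We claim that the contribution of $i$ to $\OPT$ is at most $P_i+\sum_jx_{ij}^*L_{ij}$.

This is clear if $P_i=B_i$. Otherwise $P_i=T_iV_i$. Put $\kappa=\theta_i/T_i$. Then $\sum_ju_{ij}=\theta_iV_i-P_i=(\kappa-1)P_i$. The left side is positive, so $\kappa>1$. By the Cauchy--Schwarz inequality,
\[
T_iv_{ij}=\frac{b_{ij}}{\kappa}=\frac{\big(\sqrt{u_{ij}}+\sqrt{L_{ij}}\big)^2}{(\kappa-1)+1}\le\frac{u_{ij}}{\kappa-1}+L_{ij}.
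\]
Multiplying by $x_{ij}^*\le1$ and summing over $j$ proves the claim.

For each query, $\sum_ix_{ij}^*L_{ij}$ is at most the sum of the $\ell_j$ largest $L_{ij}$. So Lemma~\ref{lem:rev} gives
\[
\OPT\le\LW+\sum_j\sum_ix_{ij}^*L_{ij}\le\LW+\Big(\alpha-1-\frac1{1000n^2}\Big)\LW .\qedhere
\]
\end{proof}

\noindent\textbf{Comparison with other auctions.}
The following two claims are proved in Appendix~\ref{app:poa}. The first shows that $2$ is the only exponent that gives both uniqueness and a PoA of $2$ for all $n$. The second shows that, in the two-bidder setting of \cite{Mehta22,LMP22}, our truthful auction has a smaller PoA than the bound of $1.8$ for the randomized first price auction. We have not tried to optimize that constant.

\begin{claim}\label{claim:exponent}
For $1<\alpha<2$, there is an instance with two advertisers in which $\rSPA(\alpha)$ has three equilibria with different allocations. For $\alpha\ge2$, the supremum over $n$ of the PoA is at least $2$, and it is strictly larger than $2$ if $\alpha>2$.
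\end{claim}

\begin{claim}\label{claim:two}
If every query has one slot and at most two bidders, then $\rSPA(2)$ has a PoA of at most $25/16$.
\end{claim}

\appendix
\section{Missing proofs from Section~\ref{sec:rspa}}\label{app:rspa}
\begin{proof}[Proof of Lemma~\ref{lem:scale}]
The event that $\xi_k\le c$ for all rivals $k$ has probability at least $c^{n-1}$. Conditioned on it, $q_i$ is distributed as $cq_i$. This gives the first inequality. Now use $c^{1/\alpha}$ in place of $c$. Conditioned on the event, the variable $t$ for the bid $cb$ has the unconditional distribution of $t$ for the bid $b$. Since $c^{(n-1)/\alpha}\ge c^{n-1}$, equation \eqref{eq:cond} gives $x_i(cb)\ge c^{n-1}x_i(b)$ and $p_i(cb)\ge c^np_i(b)$. Finally, $u_i(b)=b\int_0^1x_i(cb)\,\dd c\ge b\,x_i(b)/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
We first record a strict form of truthfulness. Let $w>0$. If at least $\ell$ rivals bid positively, the critical bid $(q_i/\xi_i)^\alpha$ gives positive probability to every subinterval of $(0,\infty)$. So $w$ is the only bid that maximizes $wx_i-p_i$. If fewer rivals bid positively, the maximizers are exactly the positive bids.

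Fix a distribution over bid profiles and an advertiser $i$. Let $\bar V(\theta)>0$ and $\bar P(\theta)$ be its expected value and spend if it switches to the bids $\theta v_{ij}$. These functions are continuous, and $\bar P(\theta)<\theta\bar V(\theta)$ because the surplus is positive. Suppose that $\bar P$ is not identically zero. Then $\bar P(\theta)\to\infty$ as $\theta\to\infty$ by \eqref{eq:cond}, while $\bar V$ is bounded. The constraint is slack for small $\theta$. So there is a $\theta_i$ at which
\[
\bar P=\min\{B_i,T_i\bar V\}.
\]
Consider any bids of $i$, possibly correlated with the others, whose expected value $V$ and spend $P$ satisfy the constraint and have $V\ge\bar V$. Truthfulness gives
\begin{equation}\label{eq:lagrange}
P-\bar P\ge\theta_i(V-\bar V).
\end{equation}
If $\bar P=B_i$, the left side is at most $0$. If $\bar P=T_i\bar V$, then $\theta_i>T_i$ and the left side is at most $T_i(V-\bar V)$. In both cases $V=\bar V$ and \eqref{eq:lagrange} is an equality. So the multiplier $\theta_i$ is a best response, which proves the first statement of the lemma. Moreover, the bids under consideration must almost surely maximize $\theta_iv_{ij}x_{ij}-p_{ij}$ in every query.

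Now let the distribution be an equilibrium. If $\bar P$ is not identically zero, the last paragraph applies to the equilibrium bids of $i$, so they are almost surely positive. If $\bar P$ is identically zero, then $i$ can win all its queries for free, so it must do so at equilibrium, and again its bids are almost surely positive. Thus all bids are positive. Every advertiser has a contested query, so the second alternative never occurs. Strict truthfulness now gives $b_{ij}=\theta_iv_{ij}$ almost surely on contested queries, and the choice of $\theta_i$ gives $F_i(y)=0$.
\end{proof}

\section{Missing proofs from Section~\ref{sec:stable}}\label{app:stable}
\subsection{Proof of Lemma~\ref{lem:curve}}
If $t=0$, then $\hat u=b_i$ and both sides vanish. Let $t\in(0,1)$. Put $d=1-t$, $\beta=\alpha-2\in[0,1]$, and
\[
A=\frac{1-t^{\alpha-1}}{(\alpha-1)d}=\frac1d\int_0^d(1-z)^\beta\,\dd z\in[t,1].
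\]
Then $\hat p=b_itdA$ and $\hat u=b_id(1-tA)>0$. Hence
\[
\frac{2\hat h}{\hat p}-1-\frac{\hat p}{\hat u}=\frac2{\alpha dA}-\frac1{1-tA}=\frac{2-A(2+\beta d)}{\alpha dA(1-tA)} .
\]
The binomial series gives $(1-z)^\beta\le1-\beta z-\beta(1-\beta)z^2/2$, so $A\le1-\beta d/2-\beta(1-\beta)d^2/6$. The numerator is therefore at least $\beta^2d^2/2+\beta(1-\beta)d^2/3\ge\beta d^2/3$. Since $1-tA\le1-t^2\le2d$, the denominator is at most $6d^2$. The ratio is at least $\beta/18=\nu$.\qed

\subsection{Proof of Lemma~\ref{lem:exist}}
Consider a contested query with positive bids, and let $s_{\min}$ and $s_{\max}$ be the smallest and largest $s_k$. Put $c=s_i/(2s_{\max})$. With probability at least $(c/2)^{n-1}$, every rival has $\xi_k\in[c/2,c]$. In that event $cs_{\min}/2\le q_i\le s_i/2$, and \eqref{eq:cond} gives $\hat p\ge q_is_i^{\alpha-1}/4$. Hence
\begin{equation}\label{eq:plow}
p_i\ge\frac14\Big(\frac{s_i}{4s_{\max}}\Big)^ns_{\min}\,s_i^{\alpha-1}.
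\end{equation}

Let $v_{\min}$ and $v_{\max}$ be the smallest and largest positive values. Put $M_i=\min\{B_i,T_i\sum_jv_{ij}\}$, which is finite, and $\theta_-=\min_i(M_i/\sum_jv_{ij})$. Consider multipliers in a box $[\theta_-,\theta_+]^n$. If $\theta_i=\theta_-$, then $P_i\le\theta_-V_i\le\min\{B_i,T_iV_i\}$, so $F_i\le0$. If $\theta_i=\theta_+$, then \eqref{eq:plow} gives
\[
P_i\ge4^{-n-1}\Big(\frac{v_{\min}}{v_{\max}}\Big)^{n/\alpha}v_{\min}\,\theta_-^{1/\alpha}\,\theta_+^{1-1/\alpha}.
\]
This exceeds every $M_i$ for some $\theta_+>\theta_-$ whose logarithm is polynomial in the input size, and then $F_i\ge0$. By the Poincar\'e--Miranda theorem, a continuous map on a box whose $i$-th coordinate is at most $0$ on the lower $i$-th face and at least $0$ on the upper one, for every $i$, has a zero.\qed

\subsection{Proof of Corollary~\ref{cor:compute}}
Let $\eps\le1$. Start from $y=0$ and apply \eqref{eq:pacing} with $\eta_i=1/n$ to all advertisers in every round. Suppose that each round is carried out with error at most $\eps\mu/(2n)$ per coordinate. By Theorem~\ref{thm:dynamics}, the distance $\Delta$ to $y^*$ becomes at most $(1-\mu/n)\Delta+\eps\mu/(2n)$ in the next round. So it never exceeds $\|y^*\|+1$, and it is at most $\eps$ after $O\big((n/\mu)\log(2+\|y^*\|/\eps)\big)$ rounds.

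It remains to evaluate $F$. The distribution function of $q_i$ at $z$ is the probability that fewer than $\ell$ rivals have $Y_k>z$. Between consecutive values of $s_k$ this is a polynomial in $z$ of degree less than $n$, and its coefficients can be found by dynamic programming over the rivals. By \eqref{eq:cond}, $x_{ij}$ and $p_{ij}$ are then sums of polynomially many explicit integrals of powers of $z$. By Lemma~\ref{lem:exist}, the logarithms of all bids stay polynomially bounded. By \eqref{eq:plow} and $V_i\ge P_i/\theta_i$, so do $|\ln P_i|$ and $|\ln V_i|$. Polynomially many bits of precision therefore suffice.\qed

\section{Missing proofs from Section~\ref{sec:poa}}\label{app:poa}
\subsection{Proof of Lemma~\ref{lem:rev}}
We may assume that there are more than $\ell$ bidders, since otherwise every $L_i$ is zero. Put $\rho_i=1-\sqrt{u_i/b_i}$, so that $L_i=b_i\rho_i^2$. We bound the revenue in two ways and then interpolate.

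\medskip\noindent\textbf{First bound.}
Fix $i$ and scale the bids so that $b_i=1$. Compare $\rSPA(\alpha)$ on the bids $s_k^\alpha$ with $\rSPA(2)$ on the bids $s_k^2$, using the same draws. The winners coincide, and each price in the first auction is the corresponding price in the second raised to the power $\alpha/2$. Mark the quantities of the second auction with a prime. The price of $i$ is at most $1$, so
\[
u_i\ge u_i'=\E\big((1-q_i)^+\big)^2\ge x_i^2 .
\]
In particular $\rho_i\le1-x_i$. Jensen's inequality, applied to the price of a uniformly random winner, and Lemma~\ref{lem:rev2} give $\Rev/\ell\ge(\Rev'/\ell)^{\alpha/2}\ge(1+\delta)\rho_i^\alpha$. Undoing the scaling and summing over $I$,
\begin{equation}\label{eq:first}
\sum_{i\in I}b_i\rho_i^\alpha\le\frac{\Rev}{1+\delta}.
\end{equation}

\noindent\textbf{Second bound.}
Given the other draws and given that $k$ wins, its expected price is
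\[
\pi_k=s_kq_k\,\frac{s_k^{\alpha-1}-q_k^{\alpha-1}}{(\alpha-1)(s_k-q_k)}\ge s_kq_k^{\alpha-1}.
\]
The revenue is the expected sum of $\pi_k$ over the winners. There are $\ell\ge|I|$ winners, so for every draw we can match the losers in $I$ to distinct winners outside $I$. If loser $i$ is matched to $k$, then $s_k\ge Y_k\ge q_i$ and $q_k\ge Y_i$, so $\pi_k\ge q_iY_i^{\alpha-1}$. Hence
\[
\Rev\ge\sum_{i\in I}\Big(p_i+\E\big[q_iY_i^{\alpha-1}\one\{Y_i<q_i\}\big]\Big).
\]
Condition the $i$-th term on $q_i$, and let $t=\min\{q_i/s_i,1\}$. The expression $(1-t^a)/a=\int_t^1z^{a-1}\dd z$ is non-increasing in $a$, so the term is at least
\[
b_i\Big(t\,\frac{1-t^{\alpha-1}}{\alpha-1}+\frac{t^{\alpha+1}}\alpha\Big)\ge b_i\Big(t\,\frac{1-t^\alpha}\alpha+\frac{t^{\alpha+1}}\alpha\Big)=\frac{b_it}\alpha .
\]
Since $\E t=1-x_i\ge\rho_i$, we obtain
\begin{equation}\label{eq:second}
\sum_{i\in I}b_i\rho_i\le\alpha\,\Rev .
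\end{equation}

\noindent\textbf{Interpolation.}
The weighted AM--GM inequality gives $\rho^2\le(\rho^\alpha+(\alpha-2)\rho)/(\alpha-1)$. With \eqref{eq:first} and \eqref{eq:second},
\[
\sum_{i\in I}L_i\le\frac{(1+\delta)^{-1}+\alpha(\alpha-2)}{\alpha-1}\,\Rev=\Big(\alpha-1-\frac1{(\alpha-1)(416n^2+1)}\Big)\Rev .
\]
Finally, $(\alpha-1)(416n^2+1)\le1000n^2$.\qed

\subsection{Proof of Claim~\ref{claim:exponent}}
All queries have one slot. Recall that Lemma~\ref{lem:uniform} holds for every $\alpha>1$.

\medskip\noindent\textbf{Exponents below $2$.}
Take two advertisers and two queries, with $v_{11}=v_{22}=1$ and $v_{12}=v_{21}=\eps$. Both advertisers have budget $1$ and no ROS constraint. By \eqref{eq:cond}, the expected payment of a bid $b$ against a bid $b'$ is
\[
p(b,b')=\frac1{\alpha-1}\Big(\frac{b^{1-1/\alpha}(b')^{1/\alpha}}2-\frac{b'}{\alpha+1}\Big)\ \text{ if }b\ge b',\qquad
p(b,b')=\frac{b^{1+1/\alpha}(b')^{-1/\alpha}}{2(\alpha+1)}\ \text{ if }b\le b'.
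\]
At the multipliers $(z,1)$ we have $P_1=p(z,\eps)+p(\eps z,1)$ and $P_2=p(1,\eps z)+p(\eps,z)$. For fixed $z$, the ratio $P_1/P_2$ tends to $z^{1-2/\alpha}$ as $\eps\to0$. So we can fix $\eps$ such that $P_1<P_2$ at $z=2$. As $z\to\infty$, $P_1\to\infty$ and $P_2\to0$. Hence $P_1=P_2$ at some $z>2$. The two spends are thus equal at each of $(1,1)$, $(z,1)$ and $(1,z)$. Payments are homogeneous of degree one, so each pair can be rescaled to make both spends equal to $1$. This gives three equilibria with different allocations.

\medskip\noindent\textbf{Exponents of at least $2$.}
Fix $t\in(0,1)$. Take advertisers $0,1,\dots,N$, each with target $1$ and no budget. In a common query, let advertiser $0$ bid $t^{-\alpha}$ and let the others bid $1$. Let $x_k$ and $p_k$ be the resulting allocations and payments. We choose values that make these bids an equilibrium. Advertiser $0$ has value $p_0/x_0$ for the common query. Each advertiser $k\ge1$ has a small value $\eps$ for it, and has value $p_k-\eps x_k>0$ for a private query. With the multipliers that produce the stated bids, every ROS constraint is tight, so $F=0$. We have
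\[
\LW=p_0+\sum_{k\ge1}p_k,\qquad\OPT\ge\frac{p_0}{x_0}+\sum_{k\ge1}p_k-\eps .
\]
Let $\eps\to0$ and then $N\to\infty$. The two highest scores among $1,\dots,N$ tend to $1$ in probability. So $x_0\to1-t$, $\ p_0\to(t^{1-\alpha}-1)/(\alpha-1)$, and $\sum_{k\ge1}p_k\to t$. With $t=1-d$, the limit of $p_0$ is $d+\alpha d^2/2+O(d^3)$. The supremum of the PoA is therefore at least
\[
\frac{p_0/d+t}{p_0+t}=2+\Big(\frac\alpha2-1\Big)d+O(d^2).
\]
This tends to $2$ as $d\to0$, and it exceeds $2$ for small $d$ if $\alpha>2$.\qed

\subsection{Proof of Claim~\ref{claim:two}}
By the proof of Theorem~\ref{thm:poa}, it suffices to show that $L_i\le\frac9{16}\Rev$ in a query with two bidders. Let $s_1=1$ and $s_2=z\le1$. From \eqref{eq:cond},
\[
\Rev=\frac z2-\frac{z^2}3+\frac{z^3}6=\frac z3+\frac{z(1-z)^2}6\ge\frac z3,\qquad u_1=1-z+\frac{z^2}3,\qquad u_2=\frac{z^3}3 .
\]
So it is enough to prove $L_i\le3z/16$. With $w=\sqrt{z/3}$ we have $L_2=3z\,w^2(1-w)^2\le3z/16$. The bound for $L_1$ is equivalent to $u_1\ge(1-\sqrt{3z}/4)^2$, that is, to
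\[
\frac{\sqrt3}2-\frac{19}{16}\sqrt z+\frac13z^{3/2}\ge0 .
\]
The left side is decreasing on $[0,1]$, and at $z=1$ it equals $\frac{\sqrt3}2-\frac{41}{48}>0$.\qed

\end{document}
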